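\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}

\title[Distances between two sets]{Distances between two sets over finite fields via signed sums of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Koh and Sun on the number of distances between two subsets
of $\Fq^d$, with the same or better constants. In odd dimensions, and for product sets in every
dimension, the proof is a counting argument with no exponential sums. In even dimensions it uses
Fourier analysis only in the plane.
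\end{abstract}
\maketitle

\section{Introduction}

Erd\H{o}s \cite{Er46} asked how few distances a finite set of given size in Euclidean space can
determine, and Bourgain, Katz, and Tao \cite{BKT04} carried the question over to finite fields. Let
$q$ be an odd prime power, let $d\ge2$, and write $\|x\|=x_1^2+\dots+x_d^2$. For nonempty sets
$E,F\subset\Fq^d$ one seeks a lower bound for the size of
$$\Delta(E,F)=\{\|x-y\|:x\in E,\ y\in F\}.$$

Explicit exponents were found by Iosevich and Rudnev \cite{IR07} for $E=F$, and by Shparlinski
\cite{Sh06} for two sets. Dietmann \cite{Di13} did better for sets of unequal size, at the cost of a
factor $\log q$. Koh and Sun \cite{KS15} removed this factor. Put
\begin{equation}\label{B}
B(E,F)=\begin{cases}
|E||F|/(6q^{d-1})&\text{if } 1\le|E|<q^{\frac{d-1}2},\\
|F|/(6q^{\frac{d-1}2})&\text{if } q^{\frac{d-1}2}\le|E|<q^{\frac{d+1}2},\\
|E||F|/(2q^d)&\text{if } q^{\frac{d+1}2}\le|E|\le q^d.
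\end{cases}
\end{equation}
Their main result states, with explicit constants, that
$$|\Delta(E,F)|\gg\min\{q,\,B(E,F)\}$$
if $d$ is odd, and also if $d$ is even and $|E||F|\ge16q^d$. They gave further bounds in the plane
and for product sets. (For $E=F$ in even dimensions, better exponents have recently been obtained in
\cite{Zh26,PSX26}.)

The proof in \cite{KS15} estimates $\sum_t\nu(t)^2$, where $\nu(t)$ counts the pairs at distance $t$.
It expresses the Fourier transforms of spheres by Gauss, Sali\'e, and Kloosterman sums, proves an
orthogonality relation for these transforms, and then bounds spherical sums of $|\widehat E|^2$. In
even dimensions it must also cancel the frequencies on the sphere of radius zero against $\nu(0)^2$.
Kang, Koh, and Rakhmonov \cite{KKR25} shortened the passage to spherical sums by using the Fourier
transform of a cone in $\Fq^{2d}$.

The aim of this paper is to avoid these steps. Suppose that fewer than half of all distances occur.
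Let $g$ be $1$ on the distances that occur, $-1$ on equally many that do not, and $0$ elsewhere. Then
$$y\longmapsto\sum_{x\in E}g(\|x-y\|)$$
equals $|E|$ at every point of $F$. On the other hand, its summands are nearly orthogonal. Indeed, in
odd dimensions the signs cancel everything except the contribution of tangent spheres, and a sphere
is tangent to at most two spheres with any other given center. In even dimensions we also set
$g(0)=0$, which removes the exceptional sphere. The inner products then reduce to a single sum in the
plane, to which Weil's bound applies.

The closest earlier argument is that of Koh, Lund, Xu, and Yoo \cite{KLXY25}. Building on an idea of
Thomason, they bound point-sphere incidences through pairwise intersections of spheres, and so prove
the Iosevich--Rudnev theorem in odd dimensions by elementary means. There they treat a single radius,
or radii in a square class for which tangencies have a favorable sign. What we add is the use of one
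signed weight on the radii around every center. This handles arbitrary sets of radii and leaves no
main terms to follow.

Section \ref{sec:moments} contains the second moment estimates. The theorems of Koh and Sun are
stated precisely and proved in Section \ref{sec:main}.

\section{Second moment estimates}\label{sec:moments}

Call a function $g:\Fq\to\mathbb R$ \emph{balanced} if $\sum_tg(t)=0$, and write
$|g|_2^2=\sum_tg(t)^2$. This section is devoted to the quantity
$$V_g(E)=\sum_{y\in\Fq^d}\Big(\sum_{x\in E}g(\|x-y\|)\Big)^2.$$

We quote two classical facts. Let $\eta$ be the quadratic character, with $\eta(0)=0$, and let
$\delta_0$ be the indicator function of $\{0\}$. If $W$ is an $n$-dimensional space over $\Fq$ with a
nondegenerate quadratic form, then the number of vectors at which the form equals $t$ is
\begin{equation}\label{count}
N_W(t)=q^{n-1}\pm\begin{cases}
q^{\frac{n-2}2}\,(q\delta_0(t)-1)&\text{if $n$ is even},\\
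q^{\frac{n-1}2}\,\eta(t)&\text{if $n$ is odd},
\end{cases}
\end{equation}
with a sign depending only on $W$. This elementary count is \cite[Theorems 6.26 and 6.27]{LN97}, and
it is trivial for $n=0$. In particular,
\begin{equation}\label{size}
|N_W(t)-q^{n-1}|\le q^{\frac{n-1}2}\qquad\text{unless $n$ is even and $t=0$.}
\end{equation}

The second fact, needed only for even $d$, is Weil's bound \cite[Theorem 5.45]{LN97}. For a
nontrivial additive character $\chi$ of $\Fq$,
\begin{equation}\label{weil}
\Big|\sum_{\lambda\in\Fq^*}\chi(\alpha\lambda+\beta/\lambda)\Big|\le2\sqrt q
\qquad\text{if }(\alpha,\beta)\ne(0,0).
\end{equation}
For a function $f$ on $\Fq^2$ we put $\widehat f(m)=\sum_xf(x)\chi(-m\cdot x)$, so that Plancherel's
identity reads $\sum|\widehat f|^2=q^2\sum|f|^2$.

\subsection{Shifting the radii}
The first estimate is a weighted form of the elementary point-sphere count in \cite{CILRR17,KLXY25}.

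\begin{proposition}\label{shift}
If $g$ is balanced, then $V_g(E)\le q^d|E|\,|g|_2^2$. If moreover $E=X\times\{a\}$ with
$X\subset\Fq^{d-1}$, then $V_g(E)\le2q^{d-1}|E|\,|g|_2^2$.
\end{proposition}

\begin{proof}
For distinct $x,x'\in\Fq^n$, the difference $\|x-y\|-\|x'-y\|$ is a nonconstant affine function of
$y$. Hence the pair $(\|x-y\|+t,\ \|x'-y\|+t)$ is uniformly distributed on $\Fq^2$ as $(y,t)$ ranges
over $\Fq^n\times\Fq$. Since $g$ is balanced, the cross terms vanish when we expand the square below,
and for every $X\subset\Fq^n$ we get
$$\sum_{y\in\Fq^n}\sum_{t\in\Fq}\Big(\sum_{x\in X}g(\|x-y\|+t)\Big)^2=q^n|X|\,|g|_2^2.$$
For the first claim, take $n=d$ and keep the terms with $t=0$. For the second, take $n=d-1$ and note
that each $t$ equals $(a-y_d)^2$ for at most two values of $y_d$.
\end{proof}

\subsection{Intersection numbers $I_z(a,b)$}
Let $I_z(a,b)$ be the number of $y\in\Fq^d$ with $\|y\|=a$ and $\|y-z\|=b$. These numbers are well
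known, and are tabulated in \cite{KLXY25}. We derive them in the form that we need.

\begin{lemma}\label{inter}
Let $z\ne0$ and $c=\|z\|$.
\begin{enumerate}
\item If $c\ne0$, then $I_z(a,b)=N_{z^\perp}\big(-D(a,b)/(4c)\big)$, where
$$D(a,b)=(a-b+c)^2-4ac=a^2+b^2+c^2-2(ab+bc+ca).$$
\item If $c=0$, then $I_z(a,b)=q^{d-2}$ for $a\ne b$, and $I_z(a,a)=q\,N_{z^\perp/\Fq z}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are counting the points with $\|y\|=a$ on the hyperplane $2y\cdot z=a-b+c$. If $c\ne0$, the space
$z^\perp$ is nondegenerate and the hyperplane consists of the points $y=\frac{a-b+c}{2c}z+w$ with
$w\in z^\perp$. The condition $\|y\|=a$ becomes $\|w\|=-D(a,b)/(4c)$.

If $c=0$, the hyperplane is a union of $q^{d-2}$ lines parallel to $z$, along which
$\|y+sz\|=\|y\|+s(a-b)$. For $a\ne b$, each line contains exactly one solution. For $a=b$, the form
is constant on each line, and the lines are the points of the nondegenerate space $z^\perp/\Fq z$.
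\end{proof}

The equation $D(a,b)=0$ says that the two spheres are tangent. The next proposition is the heart of
the proof.

\begin{proposition}\label{near}
Let $g$ be balanced, with $g(0)=0$ if $d$ is even. Then
$$V_g(E)\le\big(q^{d-1}+2q^{\frac{d-1}2}|E|\big)\,|E|\,|g|_2^2.$$
\end{proposition}

\begin{proof}
We have $V_g(E)=\sum_{x,x'\in E}K(x'-x)$, where
$$K(z)=\sum_{y\in\Fq^d}g(\|y\|)\,g(\|y-z\|)=\sum_{a,b\in\Fq}I_z(a,b)\,g(a)g(b).$$
By \eqref{size}, $K(0)\le(q^{d-1}+q^{\frac{d-1}2})|g|_2^2$. It therefore suffices to prove that
\begin{equation}\label{K}
|K(z)|\le2q^{\frac{d-1}2}|g|_2^2\qquad\text{for }z\ne0.
\end{equation}
We apply Lemma \ref{inter} with $c=\|z\|$. Since $g$ is balanced, we may discard any term of
$I_z(a,b)$ that is independent of $a$ and $b$.

\emph{Case 1: $c=0$.} Discarding $q^{d-2}$ leaves
$K(z)=q\sum_a\big(N_{z^\perp/\Fq z}(a)-q^{d-3}\big)g(a)^2$, and \eqref{K} follows from \eqref{size}
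with $n=d-2$.

\emph{Case 2: $c\ne0$ and $d$ is odd.} By \eqref{count} with $n=d-1$,
$$K(z)=\pm q^{\frac{d-1}2}\sum_{D(a,b)=0}g(a)g(b).$$
Each $a$ occurs with at most two values of $b$, and conversely. So \eqref{K} follows from
$2|g(a)g(b)|\le g(a)^2+g(b)^2$.

\emph{Case 3: $c\ne0$ and $d$ is even.} Now \eqref{count} gives
$$K(z)=\pm q^{\frac{d-2}2}J,\qquad J=\sum_{a,b}\big(1+\eta(D(a,b))\big)g(a)g(b).$$
The sum $J$ does not depend on $d$, and we evaluate it in the plane. Fix $\lambda\in\Fq^*$. The
equations $uv=a$ and $(u-\lambda)(v-c/\lambda)=b$ say that $cu/\lambda$ and $\lambda v$ have product
$ac$ and sum $a-b+c$. Thus they have $1+\eta(D(a,b))$ solutions $(u,v)$. With $f(u,v)=g(uv)$, it
follows that
$$J=\sum_{u,v}f(u,v)f(u-\lambda,v-c/\lambda)
=q^{-2}\sum_{m\in\Fq^2}|\widehat f(m)|^2\chi(m_1\lambda+cm_2/\lambda).$$
The hypotheses on $g$ give $\widehat f(0)=0$ and $\sum f^2=(q-1)|g|_2^2$. Summing over $\lambda$ and
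using \eqref{weil}, we obtain $(q-1)|J|\le2\sqrt q\,(q-1)|g|_2^2$. This proves \eqref{K}.
\end{proof}

\subsection{The second moment in the plane}
The last estimate serves only for the additional bounds when $d=2$. The second half of its proof is
the known fourth moment argument behind \cite[Lemma 4.4]{CEHIK12}. That lemma is quoted in
\cite{KS15}, and we include its proof.

\begin{proposition}\label{plane}
If $d=2$ and $g$ is balanced with $g(0)=0$, then $V_g(E)\le\sqrt3\,q|E|^{3/2}|g|_2^2$.
\end{proposition}

\begin{proof}
Put $f(x)=g(\|x\|)$ and $S_r=\{x:\|x\|=r\}$. The circles $S_r$ with $r\ne0$ have a common size $n$,
so $\widehat f(0)=0$ and $\sum f^2=n|g|_2^2$. If $m\in S_0\setminus\{0\}$, then on each line parallel
to $m$ the function $\chi(-m\cdot x)$ is constant, while $\|x\|$ either takes every value once or
vanishes identically. Hence $\widehat f=0$ on $S_0$. For $r\ne0$ the rotations act transitively on
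$S_r$, so $q^{-2}|\widehat f|^2$ has a constant value $w_r$ there. By Plancherel's identity,
$$\sum_{r\ne0}w_r=|g|_2^2\quad\text{and}\quad V_g(E)=\sum_{r\ne0}w_r\sigma_r,
\quad\text{where }\sigma_r=\sum_{m\in S_r}|\widehat{1_E}(m)|^2.$$

Fix $r\ne0$ and let $h(x)=\sum_{m\in S_r}\widehat{1_E}(m)\chi(m\cdot x)$, so that
$\sigma_r=\sum_{x\in E}h(x)$. By Lemma \ref{inter}, each $z\ne0$ has $I_z(r,r)\le2$ representations
as a difference of two points of $S_r$. Separating the term $z=0$ and applying the Cauchy--Schwarz
inequality to the others, we find
$$\sum_x|h(x)|^4=q^2\sum_z\Big|\sum_{\substack{m,m'\in S_r\\ m-m'=z}}
\widehat{1_E}(m)\overline{\widehat{1_E}(m')}\Big|^2\le q^2(\sigma_r^2+2\sigma_r^2).$$
H\"older's inequality now gives $\sigma_r^4\le3q^2|E|^3\sigma_r^2$, that is,
$\sigma_r\le\sqrt3\,q|E|^{3/2}$.
\end{proof}

\section{Distance sets: The theorems of Koh and Sun}\label{sec:main}

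By the Cauchy--Schwarz inequality in $y$, every $g$ satisfies
\begin{equation}\label{CS}
\Big(\sum_{x\in E,\,y\in F}g(\|x-y\|)\Big)^2\le|F|\,V_g(E).
\end{equation}
Let $\rho$ be the proportion of pairs $(x,y)\in E\times F$ with $\|x-y\|\ne0$.

\begin{lemma}\label{test}
Let $L>0$. If $V_g(E)\le L|E|\,|g|_2^2$ for all balanced $g$ with $g(0)=0$, then
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ \frac{\rho^2|E||F|}{2L}\Big\}.$$
If the hypothesis holds for all balanced $g$, then the factor $\rho^2$ may be omitted.
\end{lemma}

\begin{proof}
We may assume that $|\Delta(E,F)|\le(q-1)/2$. Let $T=\Delta(E,F)\setminus\{0\}$, choose
$T'\subset\Fq^*\setminus T$ with $|T'|=|T|$, and put $g=1_T-1_{T'}$. No pair in $E\times F$ has its
distance in $T'$, so \eqref{CS} gives
$$(\rho|E||F|)^2\le|F|\cdot L|E|\cdot2|T|.$$
For the second claim, take $T=\Delta(E,F)$ and $T'\subset\Fq\setminus T$ instead. The left side then
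becomes $(|E||F|)^2$.
\end{proof}

\begin{theorem}\label{odd}
Let $d\ge3$ be odd and $E,F\subset\Fq^d$. With $B(E,F)$ as in \eqref{B},
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ B(E,F)\Big\}.$$
\end{theorem}

\begin{proof}
In the three ranges of \eqref{B}, Propositions \ref{near} and \ref{shift} allow us to take,
respectively,
\begin{equation}\label{L}
L=3q^{d-1},\qquad L=3q^{\frac{d-1}2}|E|,\qquad L=q^d
\end{equation}
in the second claim of Lemma \ref{test}. In each range $|E||F|/(2L)=B(E,F)$.
\end{proof}

\begin{remark}
This is \cite[Theorem 3.3]{KS15}, with $6$ in place of $8$ in the first two ranges. The proof uses
neither Case 3 of Proposition \ref{near} nor Proposition \ref{plane}, and so involves no exponential
sums.
\end{remark}

\begin{theorem}\label{even}
Let $d\ge2$ be even and $E,F\subset\Fq^d$.
\begin{enumerate}
\item If $|E||F|\ge16q^d$, then
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ \frac{B(E,F)}6\Big\}.$$
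In the range $|E|<q^{\frac{d-1}2}$, the right side is at least $4q/9$.
\item If $d=2$ and $|E||F|\ge16q^2$, then
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ \frac{|E|^{1/2}|F|}{12\sqrt3\,q}\Big\}.$$
\item If $d=2$ and $-1$ is not a square in $\Fq$, then, with no condition on $|E||F|$,
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ \frac{|E|^{1/2}|F|}{5q}\Big\}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $|E||F|\ge16q^d$. Applying \eqref{CS} and Proposition \ref{shift} to $g=\delta_0-1/q$,
which has $|g|_2\le1$, we get
$$\Big(1-\rho-\frac1q\Big)^2\le\frac{q^d}{|E||F|}\le\frac1{16}.$$
Hence $\rho\ge1-\frac13-\frac14=\frac5{12}$, and $\rho^2>\frac16$. Now (1) is Lemma \ref{test} with
the values \eqref{L}. Part (2) is the same lemma with the value $L=\sqrt3\,q|E|^{1/2}$ from
Proposition \ref{plane}.

In (3) we may assume that $|F|\ge6$, since otherwise the bound is at most $1$. Here $\|x-y\|=0$ only
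for $x=y$, so $\rho\ge1-1/|F|\ge\frac56$. We use $L=\sqrt3\,q|E|^{1/2}$ again and note that
$(5/6)^2/(2\sqrt3)>1/5$.
\end{proof}

\begin{remark}
Theorem \ref{even} contains \cite[Theorem 3.5]{KS15}. The bounds given there for the three ranges of
(1) are
$$\frac q{144},\qquad\min\Big\{\frac q{144},\frac{|F|}{288\,q^{\frac{d-1}2}}\Big\},\qquad
\min\Big\{\frac q{144},\frac{|E||F|}{72\,q^d}\Big\}.$$
The bound for (2) is $\min\{q/144,\ |E|^{1/2}|F|/(72\sqrt3\,q)\}$, and that for (3) has
$2(\sqrt3+1)$ in place of $5$.
\end{remark}

As in \cite{KS15}, Dietmann's estimates follow without the logarithm.

\begin{corollary}
If $d\ge2$ and $|E||F|\ge16q^d$, then $|\Delta(E,F)|\gg\min\{q,\ |F|/q^{\frac{d-1}2}\}$. For $d=2$ we
also have $|\Delta(E,F)|\gg\min\{q,\ |E|^{1/2}|F|/q\}$.
\end{corollary}

\begin{proof}
We have $B(E,F)\ge q$ in the first range of \eqref{B}, and $B(E,F)\ge|F|/(6q^{\frac{d-1}2})$ in the
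other two. Apply Theorems \ref{odd} and \ref{even}.
\end{proof}

We finish with the theorem on product sets, \cite[Theorem 3.8]{KS15}.

\begin{theorem}\label{product}
Let $d\ge2$, let $E=A^d$ with $A\subset\Fq$, and let $F\subset\Fq^d$. Then
$$|\Delta(E,F)|\ge\min\Big\{\frac q2,\ \frac{|E|^{1-\frac1d}|F|}{4q^{d-1}}\Big\}.$$
\end{theorem}

\begin{proof}
Fix $a\in A$. The subset $A^{d-1}\times\{a\}$ of $E$ has $|E|^{1-\frac1d}$ points. By Proposition
\ref{shift}, the second claim of Lemma \ref{test} applies to it with $L=2q^{d-1}$.
\end{proof}

\begin{remark}
Only one slice of $E$ was used. For arbitrary $E$, one may therefore replace $|E|^{1-\frac1d}$ by the
number of points of $E$ on any hyperplane $x_d=a$. This form of the result is due to Kang, Koh, and
Rakhmonov \cite[Theorem 5.1]{KKR25}, who proved it by Fourier analysis.
\end{remark}

\end{document}
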